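# The planar earth mover distance in spaces with an unconditional basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if the earth mover distance on the $n\times n$ grid embeds with distortion $D$ into a space with a 1-unconditional basis, then that space has dimension at least $\exp(n^{c/D})$. This is optimal: for $N\ge n^5$ the least distortion attainable in dimension $N$ is of order $1+\log n/\log\log N$. Thus iterated $\ell_p$-products of polynomial dimension, whatever their depth, improve on $L_1$ by at most a factor of order $\log\log n$. We also obtain a lower bound of order $\log n/\log\log n$ in every Banach lattice of finite cotype, and corresponding bounds for nonlinear embeddings of finite point sets.

## 1. Introduction

Let $G_n=\{0,\dots,n-1\}^2$ be the planar grid with its graph metric. The *transportation cost space* $X_n$ consists of the real functions $x$ on $G_n$ with $\sum_u x(u)=0$, normed by
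$$\|x\|=\sup\{\langle x,g\rangle : g \text{ is 1-Lipschitz}\}.$$
The *earth mover distance* between probability measures $\mu,\nu$ on $G_n$ is $\|\mu-\nu\|$, the least cost of transporting one to the other. Its use in nearest neighbor search leads to the problem of embedding $X_n$ into simpler spaces.

Charikar [6] and Indyk and Thaper [11] embedded $X_n$ into $\ell_1$ with distortion $O(\log n)$. Naor and Schechtman [15], building on an argument of Kislyakov [13], proved that every embedding into $L_1$ has distortion at least $c\sqrt{\log n}$. Recently Gartland and Ostrovskii [7] obtained the sharp bound $c\log n$; see [8] for higher dimensions. In the other direction, a decomposition of Indyk [10] (see also [2]) yields distortion $O(1/\varepsilon)$ in an $\ell_1$-sum of $\ell_\infty$-spaces of dimension $\exp(O(n^{\varepsilon}))$.

To get around lower bounds for $L_1$, Andoni, Indyk and Krauthgamer [3] proposed iterated products of classical spaces as hosts. Every symmetric norm embeds well into a product of this general kind, of polynomial dimension [5]; see [4] for a survey. This leaves the problem of how well the earth mover distance embeds into such products. In particular, can the very large dimension in Indyk's construction be reduced by using more levels, other exponents, or other norms?

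We solve this problem for all normed products at once, using only the fact that they have 1-unconditional bases. The least distortion of $X_n$ in an $N$-dimensional space with such a basis is of order
$$1+\frac{\log n}{\log\log N}\qquad (N\ge n^5)$$
(Theorem 4.2). So the two-level construction is already optimal. The lower bound follows from an estimate valid in all $q$-concave Banach lattices (Theorem 3.2). It persists for nonlinear embeddings of finite sets under the matching metric (Theorem 3.4).

The proof rests on the construction in Section 2. We produce a random vector $x$ of large expected norm and random capacities $h$ of bounded total mass. For any *fixed* cut, with overwhelming probability the charge of $x$ on one side is at most the capacity of the cut. In a lattice such inequalities can be applied one coordinate at a time.

Random signs on squares of many scales go back to Ajtai, Komlós and Tusnády [1], and multiscale random measures are also used in [7, 8]. Our squares form a random Cantor set, carrying a cascade measure of the type studied in [12]. The principle that such a measure meets a fixed, well spread set regularly is developed in [16]. The simple instance of it that we need is proved below.

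Here are our conventions. Scalars are real, logarithms are natural, $n\ge4$, and $c,C$ denote positive absolute constants. The distortion of an injective map is the product of its Lipschitz constant and that of its inverse. A bi-Lipschitz embedding of the probability measures on $G_n$ into a finite-dimensional normed space can be differentiated at some interior point. This gives a linear embedding of $X_n$ with no larger distortion.

For $h:G_n\to[0,\infty)$ we write $h(S)=\sum_{u\in S}h(u)$. For $f:G_n\to\mathbb R$ we put
$$|\nabla f|(u)=|f(u+e_1)-f(u)|+|f(u+e_2)-f(u)|,$$
omitting any term that involves a point outside the grid. For $A\subset G_n$, let $\partial A$ be the support of $|\nabla\chi_A|$. If $A_t=\{f>t\}$ and $x\in X_n$, then
$$\langle x,f\rangle=\int_{\min f}^{\max f}\langle x,\chi_{A_t}\rangle\,dt,\qquad |\nabla f|=\int_{\min f}^{\max f}|\nabla\chi_{A_t}|\,dt. \tag{1.1}$$

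A Banach lattice $E$ is *$q$-concave with constant $M$*, where $1\le q<\infty$ and $M\ge1$, if
$$\Big(\sum_i\|y_i\|^q\Big)^{1/q}\le M\Big\|\Big(\sum_i|y_i|^q\Big)^{1/q}\Big\|$$
for all finite families in $E$. We use Krivine's functional calculus [14, Theorem 1.d.1]: an inequality between continuous, positively 1-homogeneous functions of finitely many real variables remains true for elements of a Banach lattice. For a space with a 1-unconditional basis this is just coordinatewise evaluation.

The passage to finite sets, and nothing else, requires the following result of Giladi, Naor and Schechtman [9, Theorem 1.3, with $\varepsilon=1/2$]. A $\delta$-net is a maximal $\delta$-separated set.

**Theorem 1.1.** *There is an absolute constant $0<\kappa\le1$ with the following property. Let $X$ be a $d$-dimensional normed space, let $D\ge1$, and let $0<\delta\le\kappa/(4d^2D)$. If a $\delta$-net of the unit ball of $X$ embeds into a Banach space $Y$ with distortion at most $D$, then $X$ embeds linearly into $L_1(\nu;Y)$ with distortion at most $3D$, for some probability measure $\nu$.*

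## 2. A random charge and its cuts

Throughout this section $K\ge1$ is an integer, $B$ is a positive multiple of $100$, and $n=B^K$. For $0\le i\le K$, partition $G_n$ into squares with $s_i=B^{K-i}$ vertices on a side. We call these the squares of *level* $i$.

We select squares at random, beginning with $G_n$ at level $0$. Suppose a square $Q$ of level $i<K$ has been selected. Group its $B^2$ subsquares of level $i+1$ into *blocks*, each a $10\times10$ array. From each block select one subsquare uniformly at random, independently for all blocks. The selected subsquares are the *children* of $Q$.

Let $\mathcal Q_i$ be the family of selected squares of level $i$, and let $U_i$ be their union. Put
$$w_i=\frac{100^i}{n^2},\qquad h_i=w_i\chi_{U_i},\qquad v_i=w_is_i.$$
Each $h_i$ has total mass one, $(h_i)$ is a martingale, and
$$v_{i+1}=\frac{100}{B}\,v_i\le v_i. \tag{2.1}$$

For a square $Q$ of level $i<K$, with left and right halves $Q^L$ and $Q^R$, let
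$$x_Q=\frac{w_i}{s_i}\,(\chi_{Q^L}-\chi_{Q^R}).$$
Take independent random signs $\epsilon_Q$, independent also of the selection, and define
$$x=\sum_{i=0}^{K-1}\sum_{Q\in\mathcal Q_i}\epsilon_Qx_Q,\qquad h=3h_K+\frac1K\sum_{i=0}^{K-1}h_i.$$
The underlying probability space is finite. At every point of it, $x\in X_n$ and
$$h(G_n)=4,\qquad \sum_u|x(u)|\le\sum_{i<K}\frac1{s_i}\le1. \tag{2.2}$$

**Lemma 2.1.** $\mathbb E\|x\|\ge K/250$.

*Proof.* Fix the selected squares. Let $Q\in\mathcal Q_i$ with $i<K$, and write $s=s_i$ and $s'=s_{i+1}$. Call an edge of $\mathbb Z^2$ *free* if both endpoints lie in the same child of $Q$, and *paid* otherwise. Let $I$ be the set of vertices of $Q^L$ whose four neighbors in $\mathbb Z^2$ all lie in $Q^L$. Define $g_Q(u)$ to be the least number of paid edges on a path from $u$ to $\mathbb Z^2\setminus I$.

The function $g_Q$ is nonnegative and 1-Lipschitz, vanishes off $I$, and is constant on each child of $Q$. So it can change along an edge only if $Q$ is the smallest selected square containing both endpoints. Hence along each edge at most one of the functions $g_Q$ changes, and $g=\sum_Q\epsilon_Qg_Q$ is 1-Lipschitz.

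To bound $g_Q$ from below, consider a path starting at $u$ and stopped when its $\ell_\infty$-distance from $u$ first equals $5s'$. It stays in a square with $10s'+1$ vertices on a side. This square meets at most four blocks of $Q$, and hence at most four children.

For each $k=0,\dots,5s'-1$, the path has an edge on which the $\ell_\infty$-distance from $u$ increases from $k$ to $k+1$. A given child contains such an edge for at most $s'-1$ values of $k$. The path therefore has at least $s'$ paid edges.

Now suppose that $u$ is at $\ell_\infty$-distance at least $s/10$ from $\mathbb Z^2\setminus I$. Every path from $u$ to that set contains $B/50$ successive pieces of the kind just considered. Thus $g_Q(u)\ge Bs'/50=s/50$. There are $(3s/10)(8s/10)\ge s^2/5$ such vertices, so
$$\langle x_Q,g_Q\rangle\ge\frac{w_i}{s}\cdot\frac{s^2}{5}\cdot\frac{s}{50}=\frac{h_i(Q)}{250}.$$
Averaging over the signs gives
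$$\mathbb E_\epsilon\|x\|\ge\mathbb E_\epsilon\langle x,g\rangle=\sum_{i<K}\sum_{Q\in\mathcal Q_i}\langle x_Q,g_Q\rangle\ge\frac K{250}.\qquad\blacksquare$$

Now fix a nonrandom set $A\subset G_n$. For a square $Q$ of level $i<K$, count the rows of $Q$ on which $\chi_A$ is not constant, and likewise the columns. Let $r(Q)$ be the larger of the two numbers.

Each such row or column contains a point of $\partial A$. We can therefore fix a set $S_Q\subset Q\cap\partial A$ of cardinality $r(Q)$ whose points lie in distinct rows, or else in distinct columns. These sets do not depend on the random choices, and
$$|S_Q\cap R|\le s_j\quad\text{for every square $R$ of level $j$.} \tag{2.3}$$

**Lemma 2.2.** *If $Q\in\mathcal Q_i$ and $i<K$, then*
$$|\langle x_Q,\chi_A\rangle|\le\frac{r(Q)}{s_i}\,h_i(S_Q)\le h_i(S_Q)\le v_i.$$

*Proof.* We have $h_i(S_Q)=w_ir(Q)$ and $r(Q)\le s_i$. So it suffices to show that
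$$|\langle\chi_{Q^L}-\chi_{Q^R},\chi_A\rangle|\le r(Q)^2.$$
This is clear if $r(Q)=s_i$. Otherwise $\chi_A$ is constant on some row and on some column of $Q$. Since every row meets every column, it takes one common value on all its constant rows and columns. It differs from this value at no more than $r(Q)^2$ points of $Q$. As $\chi_{Q^L}-\chi_{Q^R}$ has sum zero, the estimate follows. $\blacksquare$

Call a square $Q$ of level $i<K$ *wide* if $r(Q)\ge s_i/K$. The next lemma says that, in a wide square, the boundary of $A$ is unlikely to avoid the final Cantor set.

**Lemma 2.3.** *If $Q$ is a wide square of level $i$, then*
$$\mathbb P\big(Q\in\mathcal Q_i\ \text{ and }\ h_K(S_Q)<\tfrac12h_i(S_Q)\big)\le K\exp\Big(-\frac{B}{1600K^3}\Big).$$

*Proof.* Put $m_j=h_j(S_Q)$, and condition on the selection up to level $j$, where $i\le j<K$. Then $m_{j+1}$ is a sum of independent random variables, one for each block, with total mean $m_j$. By (2.3) each variable lies in $[0,v_{j+1}]$. Chernoff's inequality bounds the conditional probability of
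$$m_{j+1}<\Big(1-\frac1{2K}\Big)m_j \tag{2.4}$$
by $\exp\big(-m_j/(8K^2v_{j+1})\big)$.

Suppose that $Q\in\mathcal Q_i$ and that (2.4) has not occurred at any of the steps $i,\dots,j-1$. Since $(1-1/(2K))^K\ge1/2$, we then have
$$m_j\ge \frac{m_i}2\ge \frac{v_i}{2K}.$$
Also $v_{j+1}\le100v_i/B$ by (2.1). The conditional probability of (2.4) is therefore at most $\exp(-B/(1600K^3))$.

Sum this bound over the possible first occurrences of (2.4). If there is no occurrence, then $m_K\ge m_i/2$. $\blacksquare$

**Proposition 2.4.** *For every fixed $A\subset G_n$,*
$$\mathbb P\big(|\langle x,\chi_A\rangle|>h(\partial A)\big)\le p,\qquad\text{where}\quad p=3Kn^2\exp\Big(-\frac B{1600K^3}\Big).$$

*Proof.* There are at most $n^2$ squares of level less than $K$. By Lemma 2.3, outside an event of probability at most $p/3$, every selected wide square $Q$ satisfies $h_i(S_Q)\le2h_K(S_Q)$, where $i$ is its level. Fix a selection with this property, so that only the signs remain random. Write
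$$a_Q=|\langle x_Q,\chi_A\rangle|,\qquad H=h_K(\partial A).$$

For squares of the same level, the sets $S_Q$ are disjoint subsets of $\partial A$. By Lemma 2.2, the selected squares that are not wide contribute at most
$$\frac1K\sum_{i<K}h_i(\partial A) \tag{2.5}$$
to $|\langle x,\chi_A\rangle|$. For the wide squares we have, at each level $i$,
$$\sum_{Q\in\mathcal Q_i,\ Q\text{ wide}}a_Q\le 2H. \tag{2.6}$$

If no selected square is wide, we are done. Otherwise let $i_0$ be the first level at which one occurs. That square shows that $H\ge v_{i_0}/(2K)$. Hence every selected square of level $i>i_0$ satisfies
$$a_Q\le v_i\le\frac{100}{B}v_{i_0}\le\frac{200K}{B}H.$$
Combining this with (2.6) gives
$$\sum_{i_0<i<K}\ \sum_{Q\in\mathcal Q_i,\ Q\text{ wide}}a_Q^2\le\frac{400K^2}{B}H^2.$$
By Hoeffding's inequality, the signed contribution of these squares exceeds $H$ in absolute value with probability at most
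$$2\exp\Big(-\frac B{800K^2}\Big)\le \frac{2p}3.$$
The wide squares of level $i_0$ contribute at most $2H$, by (2.6). Adding (2.5), we get $|\langle x,\chi_A\rangle|\le h(\partial A)$ outside an event of total probability at most $p$. $\blacksquare$

*Remark.* It is essential that $A$ be fixed in advance. If the inequality held for all $A$ simultaneously, then (1.1) and (2.2) would give $\|x\|\le8$. A cut chosen after the selection can wind between the children of a square.

## 3. Lower bounds in Banach lattices

We first pass from sets to functions. With $x$, $h$ and $p$ as in Section 2, define the random variable
$$\Phi(f)=\Big(|\langle x,f\rangle|-\sum_uh(u)|\nabla f|(u)\Big)_+ .$$

**Lemma 3.1.** *For every $f:G_n\to\mathbb R$ and $1\le q<\infty$,*
$$\big(\mathbb E\,\Phi(f)^q\big)^{1/q}\le p^{1/q}\sum_u|\nabla f|(u).$$

*Proof.* By (2.2) we always have $\Phi(\chi_A)\le1$. By Proposition 2.4, $\Phi(\chi_A)$ is nonzero with probability at most $p$. By (1.1),
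$$\Phi(f)\le\int_{\min f}^{\max f}\Phi(\chi_{A_t})\,dt.$$
Minkowski's inequality now bounds the left side of the assertion by $p^{1/q}(\max f-\min f)$. Since the grid is connected, $\max f-\min f\le\sum_u|\nabla f|(u)$. $\blacksquare$

**Theorem 3.2.** *Let $E$ be a Banach lattice that is $q$-concave with constant $M$. If $X_n$ embeds linearly into $E$ with distortion $D$, then*
$$D\ge c\,\frac{\log n}{\log\big(q\log(Mn)\big)}.$$

*Proof.* Let $B$ be the least multiple of $100$ with $B\ge10^4q\log^4(Mn)$, and put $K=\lfloor\log n/\log B\rfloor$. We will prove that
$$D\ge K/2500. \tag{3.1}$$
This suffices, since $D\ge1$ and $\log B\le C\log(q\log(Mn))$. We may assume that $K\ge1$.

Apply Section 2 to the subgrid $G_{n'}$, where $n'=B^K\le n$. The space $X_{n'}$ is isometrically a subspace of $X_n$. As $K\le\log n$, the number $p$ satisfies
$$p\le n^4\exp\big(-6q\log(Mn)\big)\le(Mn^2)^{-q}. \tag{3.2}$$

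Let $T:X_{n'}\to E$ satisfy $\|y\|\le\|Ty\|\le D\|y\|$. Define $F(u)=T(\delta_u-\delta_0)$, where $0$ is the origin. Then $Tx=\sum_ux(u)F(u)$.

Form the positive elements $|\nabla F|(u)$ and $\Phi(F)$ of $E$ by the same formulas as for real functions. Each $|\nabla F|(u)$ has norm at most $2D$, and
$$|Tx|\le\sum_uh(u)|\nabla F|(u)+\Phi(F).$$
Since $h$ has total mass $4$, it follows that
$$\|Tx\|\le8D+\|\Phi(F)\|. \tag{3.3}$$

The probability space is finite, so both sides of Lemma 3.1 are continuous, positively 1-homogeneous functions of the values $f(u)$. The lemma therefore holds in $E$ with $F$ in place of $f$. Using $q$-concavity and then (3.2), we obtain
$$\mathbb E\|\Phi(F)\|\le\big(\mathbb E\|\Phi(F)\|^q\big)^{1/q}\le M\Big\|\big(\mathbb E\,\Phi(F)^q\big)^{1/q}\Big\|\le Mp^{1/q}\cdot2Dn^2\le2D.$$
Lemma 2.1 and (3.3) now give
$$K/250\le\mathbb E\|x\|\le\mathbb E\|Tx\|\le10D,$$
which is (3.1). $\blacksquare$

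**Corollary 3.3.** *If $X_n$ embeds with distortion $D$ into an $N$-dimensional space with a 1-unconditional basis, then*
$$D\ge c\,\frac{\log n}{\log\log N},\qquad\text{that is,}\qquad N\ge\exp\big(n^{c/D}\big).$$

*Proof.* By differentiation we may take the embedding to be linear. Normalize the basis. For any finite family of vectors $y_i$,
$$\sum_i\|y_i\|\le\sum_{j=1}^N\sum_i|y_i(j)|\le N\Big\|\sum_i|y_i|\Big\|.$$
So the space is 1-concave with constant $N$, and Theorem 3.2 applies. Finally, $N\ge n^2-1\ge15$, so $\log\log(Nn)\le2\log\log N$. $\blacksquare$

In applications the measures are often uniform measures on finite sets. Let $\mathcal S_s$ be the family of $s$-element subsets of $G_{s^2}$. We give it the metric $\|\chi_A-\chi_{A'}\|$, which is the least total length of a matching between $A$ and $A'$.

**Theorem 3.4.** *Let $s\ge4$, and let $E$ be a Banach lattice that is $q$-concave with constant $M$. If an arbitrary map embeds $\mathcal S_s$ into $E$ with distortion $D$, then*
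$$D\ge c\,\frac{\log s}{\log\big(q\log(Ms)\big)}.$$
*In particular, $D\ge c\log s/\log\log(Ns)$ if $E$ is an $N$-dimensional space with a 1-unconditional basis.*

*Proof.* We may assume that $s$ exceeds any given absolute constant. Put $n=\lfloor s^{1/11}\rfloor$. We may also assume that $D\le n$. Let $\delta=\kappa/(36n^5)$, and let $\mathcal N$ be a $\delta$-net of the unit ball of $X_n$. We will embed $\mathcal N$ into $\mathcal S_s$ with distortion at most $9$.

Let $t=\lceil8n^3/\delta\rceil$. For $y\in\mathcal N$, define an integer-valued $z_y\in X_n$ by $z_y(u)=\lfloor ty(u)\rfloor$ for $u\ne0$. Then
$$\|z_y-ty\|\le2n^3\le t\delta/4.$$
Thus $y\mapsto z_y$ has distortion at most $3$. Moreover $|z_y(u)|\le\|z_y\|\le2t$.

Since $2tn^2\le Cn^{10}\le s$, the function
$$a_y=z_y+2t\chi_{G_n}+(s-2tn^2)\delta_0$$
is nonnegative and integer-valued, with sum $s$. It determines the set
$$A_y=\{4su+je_1:\ u\in G_n,\ 0\le j<a_y(u)\}\in\mathcal S_s.$$

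Let $z=z_y-z_{y'}$. Testing $z$ against $\frac12\operatorname{sgn}z$ shows that $\sum_u|z(u)|\le2\|z\|$. The vector $\chi_{A_y}-\chi_{A_{y'}}$ is obtained from $\sum_uz(u)\delta_{4su}$ by moving $\sum_u|z(u)|$ signed unit masses, each a distance less than $s$. Consequently
$$2s\|z\|\le\|\chi_{A_y}-\chi_{A_{y'}}\|\le6s\|z\|.$$
So $y\mapsto A_y$ has distortion at most $9$, and $\mathcal N$ embeds into $E$ with distortion at most $9D$.

By Theorem 1.1, $X_n$ embeds linearly into some $L_1(\nu;E)$ with distortion at most $27D$. By Minkowski's inequality this lattice is $q$-concave with constant $M$. Theorem 3.2 completes the proof. $\blacksquare$

## 4. The optimal distortion in a given dimension

The matching upper bound comes from Indyk's decomposition [10, 2]. We include the argument in order to keep track of the dimension.

**Lemma 4.1.** *Let $2\le m\le n$. Then $X_n$ embeds linearly into $\ell_1^a(\ell_\infty^b)$ with distortion at most $10(2+\log n/\log m)$, where $a\le mn^4$ and $b=5^{m^2}$.*

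*Proof.* Let $k$ be the least integer with $m^k\ge n$, and choose $t$ uniformly from $\{0,\dots,m^k-1\}$. The translate $G_n+(t,t)$ lies in $G_{m^{k+1}}$. For $0\le j\le k+1$, let $\pi_j(u)$ be the lower left corner of the $m$-adic square of side $m^j$ containing $u+(t,t)$.

Let $y\in X_n$. For $0\le j\le k$ and an $m$-adic square $R$ of side $m^{j+1}$, let $y_{j,R}$ be the restriction to $R$ of
$$(\pi_j)_*y-(\pi_{j+1})_*y.$$
This vector has sum zero and is supported on an $m\times m$ grid of mesh $m^j$. Since $(\pi_{k+1})_*y=0$, the vectors $y_{j,R}$ add up to a translate of $y$. Therefore
$$\|y\|\le\mathbb E_t\sum_{j,R}\|y_{j,R}\|. \tag{4.1}$$

Suppose that $y=\delta_u-\delta_v$ with $u,v$ adjacent. If $\pi_{j+1}(u)\ne\pi_{j+1}(v)$, which has probability at most $m^{-j-1}$, then $\sum_R\|y_{j,R}\|\le4m^{j+1}$. Otherwise this sum equals $m^j$ if $\pi_j(u)\ne\pi_j(v)$, and is zero if not. As $\pi_j(u)\ne\pi_j(v)$ has probability $m^{-j}$, each $j$ contributes at most $5$ to the right side of (4.1).

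The unit ball of $X_n$ is the convex hull of these vectors $\delta_u-\delta_v$. So the right side of (4.1) is at most $5(k+1)\|y\|$ for every $y$.

We have embedded $X_n$ into an $\ell_1$-sum of copies of $X_m$ with distortion at most $5(k+1)$. At most $m^k(k+1)n^2\le mn^4$ copies are needed. A $\frac12$-net of the dual sphere embeds each copy into $\ell_\infty^b$ with distortion at most $2$. $\blacksquare$

**Theorem 4.2.** *The following estimates hold up to absolute constant factors.*

*(1) For $N\ge n^5$, the least distortion of $X_n$ in an $N$-dimensional space with a 1-unconditional basis is*
$$1+\frac{\log n}{\log\log N}.$$

*(2) For $q\ge\log n$, the least distortion of a linear embedding of $X_n$ into a Banach lattice that is $q$-concave with constant one is*
$$1+\frac{\log n}{\log q}.$$

*Proof.* The lower bounds follow from Corollary 3.3 and Theorem 3.2.

For the upper bound in (1), we may assume that $N\ge10^{20}$, since otherwise $n$ is bounded. Apply Lemma 4.1 with the largest $m\le n$ such that $10^{m^2}\le N^{1/5}$. Then $ab\le n^410^{m^2}\le N$, and either $m=n$ or $\log m\ge c\log\log N$.

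For (2), take $m=\min\{n,\max\{2,\lfloor\sqrt q\rfloor\}\}$. Replacing $\ell_\infty^b$ by $\ell_q^b$ costs a factor of at most $b^{1/q}\le5^4$, and $\ell_1^a(\ell_q^b)$ is $q$-concave with constant one. $\blacksquare$

*Examples.* Start with copies of $\mathbb R$ and repeatedly form direct sums with respect to arbitrary 1-unconditional norms. The result has a 1-unconditional basis. This covers all spaces
$$\ell_{p_1}^{n_1}\big(\ell_{p_2}^{n_2}(\cdots\ell_{p_k}^{n_k})\big),\qquad 1\le p_i\le\infty,$$
as well as the products of top-$k$ norms used in [5]. Whatever the depth, bounded distortion of $X_n$ in such a space requires dimension at least $\exp(n^{\gamma})$ for some $\gamma>0$ depending only on the distortion. In polynomial dimension the distortion is at least of order $\log n/\log\log n$. The squared Euclidean sums also allowed in [3] are not norms, and our results do not address them.

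Next, let $Y$ be an $r$-dimensional space with a 1-unconditional basis. The $Y$-sum of $r$ copies of $L_1$ is 1-concave with constant $r$. Sliced and tree Wasserstein distances are $L_1$-norms of linear images of $\mu-\nu$. Hence the maximum, or any other 1-unconditional norm, of polynomially many such distances has distortion at least of order $\log n/\log\log n$ relative to the earth mover distance.

Finally, a Banach lattice $E$ of finite cotype is $q$-concave for some finite $q$ [14, Section 1.f]. Theorem 3.2 then gives distortion at least $c_E\log n/\log\log n$, with $c_E>0$ depending only on $E$. For $E=L_1$ the factor $\log\log n$ can be removed by [7]. We do not know whether it can be removed for every lattice of finite cotype.
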